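# Necessary and sufficient conditions for fluctuation relations in anomalous dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when anomalous diffusion obeys the conventional transient work fluctuation relation (FR). For Lévy flights, long-correlated noise and time-fractional kinetics, under a constant force or in a dragged harmonic trap, the work has the form $F^2M+FZ$. Here $F$ is the strength of the drive, $M$ a possibly random mobility and $Z$ a noise term. With no assumption on the joint law of $M$ and $Z$, we prove that the FR holds for all weak drives if and only if $Z$, conditioned on $M$, is a centred Gaussian with the Einstein variance $2k_BTM$. An exact sum rule makes this criterion quantitative. We then solve time-fractional kinetics in a dragged trap. In its comoving version the FR fails although the Einstein relation holds, while in its laboratory version the FR is exact for an equilibrium start. Finally, for overdamped motion with power-law memory in any confining anharmonic polynomial potential, we show that the Crooks relation forces the noise to be Gaussian and to obey the fluctuation-dissipation relation.

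**Keywords**: stochastic processes (theory), fluctuation relations, anomalous diffusion, exact results

### Introduction

*Fluctuation relations* (FRs) compare the probability that a driven system absorbs a given amount of work with the probability that it delivers the same amount. In units where $k_BT=1$, the conventional transient FR for the probability density function (PDF) of the work is

$$p(W,t)=e^{W}p(-W,t). \tag{1}$$

It implies $\langle e^{-W}\rangle=1$. If the driving is not symmetric in time, Eq. (1) is in general replaced by the Crooks relation [1].

*Anomalous dynamics* may or may not obey Eq. (1). Chechkin and Klages [2] examined four types of it. The FR failed for Lévy flights (see also [3]) and for external long-correlated noise. It held for internal long-correlated noise, and for time-fractional kinetics under a constant force. From these examples they suggested that FRs are closely tied to fluctuation-dissipation relations (FDRs). They left time-fractional kinetics in a dragged trap unsolved; for a related model, Cairoli and Baule [4] later obtained the first two moments of the work. The logical relations between FRs and FDRs were worked out for Gaussian processes in [5]. Dieterich, Klages and Chechkin [6] observed that Eq. (1) holds for any Brownian motion with drift subordinated to an independent clock. They asked how far the necessary and sufficient conditions of [5] extend to non-Gaussian processes.

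Several converse results are known. Reimann [7] argued that thermodynamic consistency fixes the statistics of additive thermal noise, and Vainstein and Rubí [8] related Gaussianity to time reversibility. Plyukhin [9] recently deduced Gaussianity from the Jarzynski equality for an inertial harmonic oscillator. He used a short-time expansion and assumed the FDR and analytic cumulants. In probability theory Eq. (1) is known as self-duality [10]. Rheinländer and Schmutz [11] showed that a continuous martingale is an independently time-changed Brownian motion precisely when a whole family of its stochastic exponentials is self-dual at the level of paths.

In this letter we answer the question of [6] for every model whose work at a given time is

$$W_F=F^2M+FZ, \tag{2}$$

where the joint law of the real random variables $M,Z$ does not depend on the drive $F$. This includes all eight models of [2]. We use only the distribution of the work at one time, and we assume no moments, stationarity, independence or martingale property. As in [2], Class A denotes a constant force and Class B a dragged harmonic trap. We add Class C, an anharmonic potential, where Eq. (2) is not available.

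The motion is overdamped, with friction constants set to one. Equation (1) is read as an identity between measures, so PDFs need not exist. We write $\mathcal N(\mu,\sigma^2)$ for the normal law and $*$ for convolution in time.

## Class A. Systems pulled by a uniform force

Consider the generalized Langevin equation

$$\int_0^u du'\,K(u-u')\dot x(u')=F+\xi(u),\qquad x(0)=0, \tag{A1}$$

with an arbitrary noise $\xi$. Define $H$ by its Laplace transform, $\tilde H(s)=1/[s\tilde K(s)]$. Then $x(u)=F\chi(u)+z(u)$, where $\chi(u)=\int_0^uH$ and $z=H*\xi$.

The particle is observed at an operational time $u(t)$, which may be random and correlated with the noise. The work $W=Fx$ has the form (2), with

$$M=\chi(u(t)),\qquad Z=z(u(t)).$$

Lévy flights and the two Gaussian models of [2] have $u(t)=t$. Time-fractional kinetics has white noise and an inverse stable subordinator $u(t)$. For centred noise, the FDR of the first kind (FDR I) reads $\langle Z^2\rangle=2\langle M\rangle$. The FDR of the second kind (FDR II) reads $\langle\xi(u)\xi(u')\rangle=K(|u-u'|)$.

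***A1. The criterion.*** Only Eq. (2) is used in this Section. Suppose first that

$$A=\sup_{|F|<F_*}\langle e^{-W_F}\rangle<\infty \tag{A2}$$

for some $F_*>0$. If the FR holds for $0<|F|<F_*$, this is automatic, with $A=1$. Fix $0<c<F_*^2/4$ and define, for complex $b$ with $|b|\le\sqrt c$,

$$\Phi(b)=\langle Y_b\rangle,\qquad Y_b=\exp[\,bZ-(c+b^2)M\,]. \tag{A3}$$

Write $b=b_1+ib_2$ and $r^2=2(c+b_1^2-b_2^2)$. On the disc we have $4b_1^2\le r^2\le4c<F_*^2$. Hence

$$|Y_b|^2=e^{2b_1Z-r^2M}\le e^{-W_r}+e^{-W_{-r}},\qquad\langle|Y_b|^2\rangle\le2A. \tag{A4}$$

The family $Y_b$ is therefore uniformly integrable, and $\Phi$ is continuous on the closed disc. By the theorems of Fubini and Morera it is analytic in the interior.

The boundary values of $\Phi$ are averages of the work. Put $b=-\sqrt c\,e^{-i\theta}$ and $F=2\sqrt c\cos\theta$. Then $c+b^2=b(\bar b+b)=-Fb$, so for $F\ne0$

$$Y_b=e^{b(Z+FM)}=\exp\left[-\tfrac12W_F+\tfrac i2W_F\tan\theta\right].$$

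Taking the imaginary part of the average gives

$$S(\theta)\equiv\operatorname{Im}\Phi(-\sqrt c\,e^{-i\theta})=\int_0^\infty dW\left[e^{-W/2}p_F(W)-e^{W/2}p_F(-W)\right]\sin\frac{W\tan\theta}{2}. \tag{A5}$$

Now assume the FR for $0<|F|<F_*$. The bracket in Eq. (A5) vanishes, so $\Phi$ is real on the circle, the two points with $F=0$ being included by continuity. By the maximum principle $\operatorname{Im}\Phi$ vanishes on the whole disc, and $\Phi$ is constant. For real $b$ this means

$$\langle e^{-cM}e^{bZ-b^2M}\rangle=\langle e^{-cM}\rangle,\qquad b^2<c<F_*^2/4.$$

At fixed $b$, the two sides are two-sided Laplace transforms in $c$ of measures on the $M$-axis. They are finite and equal on an interval, so the measures coincide. Thus $\langle e^{bZ}\,|\,M\rangle=e^{b^2M}$ almost surely, simultaneously for all small rational $b$. A generating function near zero determines the law. Therefore

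$$M\ge0\ \text{ almost surely},\qquad Z\,|\,M\sim\mathcal N(0,2M). \tag{A6}$$

Conversely, under Eq. (A6) the work given $M$ has the law $\mathcal N(F^2M,2F^2M)$, which obeys Eq. (1). Since Eq. (1) is linear in $p$, it survives the average over $M$. This direction is the argument of [6].

We conclude that *for any work of the form (2), the following are equivalent: the FR holds for all $F\neq0$ in some interval around zero; the FR holds for all $F\ne0$; the conditional Einstein law (A6) holds.*

In particular, the only non-Gaussianity compatible with the FR comes from a random mobility. The temperature was arbitrary, so the same criterion decides whether an FR holds with an effective, time-dependent temperature, as found in [2,5] for external Gaussian noise.

***A2. A sum rule for violations of the FR.*** We keep Eq. (A2) but drop the FR. Define Hermite polynomials by $e^{bZ-b^2M}=\sum_n h_nb^n/n!$, so that

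$$h_1=Z,\qquad h_2=Z^2-2M,\qquad h_3=Z^3-6MZ,\ \dots$$

By Cauchy's formula and Eq. (A4), the Taylor coefficients of $\Phi$ are the real numbers $a_n=\langle e^{-cM}h_n\rangle/n!$. Under Eq. (A6) they vanish for $n\geq1$. For $\rho<\sqrt c$,

$$\operatorname{Im}\Phi(-\rho e^{-i\theta})=\sum_{n\ge1}(-1)^{n+1}a_n\rho^n\sin n\theta .$$

Taking Fourier coefficients and letting $\rho\to\sqrt c$, we obtain

$$\langle e^{-cM}h_n\rangle=(-1)^{n+1}\frac{2\,n!}{\pi c^{n/2}}\int_0^\pi d\theta\,S(\theta)\sin n\theta,\qquad n\geq1. \tag{A7}$$

Let $\delta(F)=\int_0^\infty dW\,|e^{-W/2}p_F(W)-e^{W/2}p_F(-W)|$ measure the violation of the FR. Since $|S(\theta)|\le\delta(2\sqrt c\cos\theta)$, Parseval's identity yields

$$\sum_{n\ge1}\frac{c^n}{n!^2}\langle e^{-cM}h_n\rangle^2\le\frac2\pi\int_0^\pi d\theta\;\delta(2\sqrt c\cos\theta)^2. \tag{A8}$$

Thus *the violation of the FR determines, and bounds, all these deviations from the conditional Einstein law.* The term $n=2$ is a weighted violation of FDR I.

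***A3. Weaker conditions.*** The usual FDRs cannot replace Eq. (A6). Let $B$ be a Brownian motion with $\langle B(u)^2\rangle=2u$, so that the noise is Gaussian and obeys FDR II. Take $M=1$ if $B(1)\le0$ and $M=2$ otherwise, and put $Z=B(M)$. As $M$ is a bounded stopping time, we have $\langle Z\rangle=0$, $\langle Z^2\rangle=2\langle M\rangle$ and $\langle e^{-W_F}\rangle=1$ for every $F$. However, $Z\le0$ whenever $M=1$, which contradicts Eq. (A6). So *Gaussian noise, both FDRs and the integral relation together do not imply the FR.*

Nor can one test only finitely many forces $F_1,\dots,F_N$. Let $\varrho(m,z)$ be a joint PDF that obeys Eq. (A6) and is continuous and positive for $m>0$. As in tomography with finitely many projections, consider

$$\varrho_\varepsilon=\varrho+\varepsilon\prod_{j=1}^N(\partial_m-F_j\partial_z)\,\varphi ,$$

with $\varphi\ne0$ smooth and compactly supported in $m>0$. For small $\varepsilon\neq0$ this is a PDF different from $\varrho$. The added term integrates to zero against every function of $F_jm+z$, so the FR still holds at each $F_j$. But $\varrho_\varepsilon$ violates Eq. (A6): it equals $\varrho$ at large $|z|$, and these tails determine a PDF obeying Eq. (A6). Hence *for a random mobility no finite set of forces suffices.*

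***A4. Deterministic mobility and independent clocks.*** Let $M>0$ be constant, and multiply the law of $Z$ by $e^{z^2/4M}$ to obtain a locally finite measure $\nu$. With $x=FM+z$ we have

$$\frac{z^2}{4M}=\frac{x^2}{4M}-\frac{Fx}{2}+\text{const}.$$

The FR at $F\neq0$ therefore says that $\nu$ is symmetric about $z=-FM$. (For a related characterization of the normal law see [12].) Two forces make $\nu$ periodic with period $2M(F_1-F_2)$. They do not force Gaussianity, since $\nu$ may have a density proportional to $1+\cos[\pi(z+F_1M)/(M(F_1-F_2))]$.

A third force with $(F_1-F_2)/(F_1-F_3)$ irrational makes the periods dense. Then $\nu$ is a multiple of Lebesgue measure and $Z\sim\mathcal N(0,2M)$. So *for a deterministic mobility three such forces suffice, and two do not.*

Next let the clock be independent of the noise and let $\chi$ be strictly increasing. Conditioning on $M$ then fixes $u(t)$. Equation (A6) says that $z(u)\sim\mathcal N(0,2\chi(u))$ for almost every value $u$ taken by the clock. An inverse stable subordinator has a positive PDF on $(0,\infty)$. For this clock *the FR at a single time is equivalent to Gaussianity and FDR I at almost all operational times.*

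Finally, take $u(t)=t$ and a step force $Fg$, with $g=\sum_i g_i\mathbf 1_{[0,t_i]}$. The work $F\int g\,dx$ has the form (2), with

$$Z=\sum_ig_iz(t_i),\qquad 2M=\sum_{i,j}g_ig_j\left[\chi(t_i)+\chi(t_j)-\chi(|t_i-t_j|)\right].$$

By Section A1, the FR holds for all step forces exactly when $z$ is a centred Gaussian process whose covariance is this bracket. The double Laplace transform of the bracket is

$$\tilde H(s)\tilde H(s')\,\frac{\tilde K(s)+\tilde K(s')}{s+s'} ,$$

which is the covariance of $H*\xi$ under FDR II. Hence *the FR holds for all step forces if and only if the noise is centred, Gaussian and obeys FDR II.*

## Class B. Systems in a dragged harmonic trap

Here the potential is $\kappa(x-vt)^2/2$ with $v\ne0$. In terms of $y=x-vt$, the work is $W=-\kappa v\int_0^tds\,y(s)$.

***B1. The criterion.*** For a linear equation of motion, $y$ is an affine function of $v$, whatever the noise, memory kernel, clock and initial condition, provided these do not depend on $v$. Hence $W=v^2M+vZ$, and *the criterion (A6) and the sum rule (A7) hold with $F$ replaced by $v$.* We now compute $M$ and $Z$ for time-fractional kinetics.

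***B2. Time-fractional kinetics in the comoving frame.*** This is the model left open in Section B4 of [2]. It is defined by $y(s)=Y(u(s))$, where

$$\frac{dY}{du}=-v-\kappa Y+\xi(u),\qquad Y(0)=0,\qquad\langle\xi(u)\xi(u')\rangle=2\delta(u-u'). \tag{B1}$$

The clock $u(s)$ is the inverse of an independent stable subordinator $T(u)$, with $\langle e^{-\lambda T(u)}\rangle=e^{-u\lambda^\alpha}$ and $0<\alpha<1$. The noise obeys the Einstein relation.

The solution is $Y=-(v/\kappa)(1-e^{-\kappa u})+\eta(u)$. Here $\eta$ is centred Gaussian with covariance $\kappa^{-1}[e^{-\kappa|u-u'|}-e^{-\kappa(u+u')}]$. Introduce

$$J_t=\int_0^tds\,e^{-\kappa u(s)},\qquad Q_t=\int_0^tds\int_0^tds'\,e^{-\kappa|u(s)-u(s')|}. \tag{B2}$$

Given the clock, the work is Gaussian:

$$W\sim\mathcal N\big(v^2(t-J_t),\ \kappa v^2(Q_t-J_t^2)\big). \tag{B3}$$

The processes $u(ts)$ and $t^\alpha u(s)$ have the same law. Hence $(J_t/t,Q_t/t^2)$ has the law of

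$$\left(\int_0^1ds\,e^{-\kappa t^\alpha u(s)},\ \int_0^1ds\int_0^1ds'\,e^{-\kappa t^\alpha|u(s)-u(s')|}\right).$$

As $t\to\infty$ this pair converges almost surely to $(0,R)$, where

$$R=\sum_iV_i^2 \tag{B4}$$

and $V_i$ are the lengths of the intervals in $[0,1]$ on which $u$ is constant. These lengths have the Poisson–Dirichlet law with parameters $(\alpha,0)$ [13]. In particular $0<R<1$, and $R$ comes arbitrarily close to 1 with positive probability.

For each realization, the conditional Gaussian PDF of $w=W/t$ converges in $L^1$. By dominated convergence, the PDF of $w$ converges in $L^1$ to

$$q(w)=\left\langle\frac{1}{\sqrt{2\pi\kappa v^2R}}\exp\left[-\frac{(w-v^2)^2}{2\kappa v^2R}\right]\right\rangle . \tag{B5}$$

This is a limit law of the type known from weak ergodicity breaking [14]. Since $q>0$, every interval $I=[w_1,w_2]$ with $0<w_1<w_2$ satisfies

$$\lim_{t\to\infty}\frac{P(W/t\in I)}{P(-W/t\in I)}=\frac{\int_Idw\,q(w)}{\int_Idw\,q(-w)}<\infty. \tag{B6}$$

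Equation (1) would instead make the ratio at least $e^{w_1t}$.

At fixed $R$, the ratio of the Gaussians at $w$ and $-w$ is $e^{2w/\kappa R}$. For large $w$, the values $R<1-\varepsilon$ carry a vanishing fraction of $q(w)$, for any $\varepsilon>0$. Consequently

$$\ln\frac{q(w)}{q(-w)}\ge\frac{2w}\kappa\quad(w>0),\qquad\lim_{w\to\infty}\frac1w\ln\frac{q(w)}{q(-w)}=\frac2\kappa. \tag{B7}$$

Thus *this model violates the conventional FR for every $v\ne0$ at all sufficiently long times, although it obeys the Einstein relation. Its fluctuation ratio tends to a time-independent function of $W/t$.* In terms of Eq. (A6), the mobility grows like $t$, whereas the variance of $Z$ given the clock grows like $t^2$.

***B3. Time-fractional kinetics in the laboratory frame.*** In Eq. (B1) a waiting particle is carried along with the trap. If it stays at rest instead, as in [4], the equation of motion is

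$$dx=-\kappa(x-vs)\,du(s)+dB(u(s)), \tag{B8}$$

with $B$ independent of the clock and $\langle B(u)^2\rangle=2u$. Its solution is

$$y(s)=x_0e^{-\kappa u(s)}-v\int_0^sds'\,e^{-\kappa[u(s)-u(s')]}+\eta(u(s)).$$

Let $x_0\sim\mathcal N(0,\sigma_0^2)$ be independent of $B$ and of the clock. Given the clock,

$$W\sim\mathcal N\big(\tfrac12\kappa v^2Q_t,\ \kappa v^2[Q_t-(1-\kappa\sigma_0^2)J_t^2]\big). \tag{B9}$$

In equilibrium $\kappa\sigma_0^2=1$, and Eq. (A6) holds with $M=\kappa Q_t/2$. So *for an equilibrium start the conventional FR is exact at all times, for every continuous independent clock.* For the stable clock, $W/t^2$ converges in law to $\kappa v^2R/2$.

For the initial condition $x_0=0$ used in [2], we complete the square in Eq. (B9) and find

$$e^Wp(-W,t)=\left\langle e^{-\kappa v^2J_t^2/2}\,G_t(W)\right\rangle, \tag{B10}$$

where $G_t$ is the PDF of $\mathcal N\big(\kappa v^2(Q_t/2-J_t^2),\,\kappa v^2(Q_t-J_t^2)\big)$. As $t\to\infty$, $J_t$ increases to $J_\infty=\int_0^\infty e^{-\kappa u}dT(u)$. This is a finite stable variable, with $\langle e^{-\lambda J_\infty}\rangle=e^{-\lambda^\alpha/\alpha\kappa}$.

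The variables $J_\infty$ and $Q_t/t^2$ are asymptotically independent. Indeed, deleting the initial piece $[0,u_0]$ of the subordinator leaves an independent copy of it and changes $Q_t$ by at most $4tT(u_0)$. For large $u_0$, the deleted piece determines $J_\infty$ to any accuracy in probability.

The Gaussian widths in Eqs. (B9) and (B10) are $O(t)$ and disappear on the scale $t^2$. Take any interval $I$ to which the law of $\kappa v^2R/2$ gives positive mass, with no mass at its ends. Then

$$\lim_{t\to\infty}\frac{\int_{t^2I}dW\,e^Wp(-W,t)}{\int_{t^2I}dW\,p(W,t)}=\left\langle e^{-\kappa v^2J_\infty^2/2}\right\rangle\in(0,1). \tag{B11}$$

Hence *for a start at the trap centre the FR holds asymptotically up to a constant factor, which never tends to one.*

## Class C. Systems in an anharmonic potential

Let $U$ be a polynomial of even degree $n\ge4$ with positive leading coefficient; it may have several wells. A smooth force $f(s)$ acts for $0\le s\le t$. The friction kernel is $K(s)=s^{-\beta}/\Gamma(1-\beta)$ with $0<\beta<1$, and $\beta=1$ denotes friction without memory. In integrated form the Langevin equation reads

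$$x=x_0+z+H*[f-U'(x)],\qquad H(s)=s^{\beta-1}/\Gamma(\beta),\qquad z=H*\xi. \tag{C1}$$

The position $x_0$ has the Boltzmann law for $U(x)-f(0)x$. The law of $z$ does not depend on $f$, and $z$ and $x$ have bounded paths.

We need one regularity condition. Set $z=0$ at negative times and let $\|\cdot\|_2$ be the norm of $L^2(0,t)$. We require, with a finite random constant $C$,

$$\|z-z(\cdot-\sigma)\|_2\le C\sigma^h\quad\text{for all }\sigma>0,\qquad\text{for some }h\in\left(\frac\beta2\,\frac{n-3}{n-2},\ \frac\beta2\right). \tag{C2}$$

Summing over dyadic shifts shows that Eq. (C2) holds whenever $\langle[z(s)-z(s')]^2\rangle\le\text{const}\,|s-s'|^\beta$. It is unaffected by adding finitely many jumps. It therefore covers the internal and external Gaussian noises of [2] and, for $\beta=1$, all Lévy noises.

With the free energy $\mathcal F(f)=-\ln\int dx\,e^{-U(x)+fx}$, the dissipated work is

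$$W=-\int_0^tds\,x\dot f-\Delta\mathcal F .$$

The Crooks relation is $p(W)=e^Wp^R(-W)$, where $R$ now labels the protocol $f(t-s)$ started from its own Boltzmann law. For time-symmetric protocols it is Eq. (1). It is known for Gaussian noise that is independent of $x_0$ and obeys FDR II [15,16]. We prove the converse. The idea is to realize the stiff-spring limit [17] inside the fixed potential, by tilting it strongly.

***C1. Strongly tilted protocols.*** Choose a smooth $\psi$ with compact support in $(0,t)$, and set

$$X(s)=\int_0^s\psi,\qquad f(s)=U'(a+X(s)),\qquad\kappa=U''(a).$$

We let $a\to\infty$, so that $\kappa$ is of order $a^{n-2}$. The symbols $O_P$ and $o_P$ denote bounds in probability in this limit.

The form $(x^{n-1}-b^{n-1})/(x-b)$ is positive definite of degree $n-2$ and dominates the lower-order terms. Hence there is $c_0>0$ such that, for large $b$ and all $x$,

$$\frac{U'(x)-U'(b)}{x-b}\ge c_0b^{n-2}. \tag{C3}$$

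This gives a Gaussian bound on the tilted Boltzmann weight and justifies Laplace's method. We obtain $y_0\equiv x_0-a=O_P(\kappa^{-1/2})$ and

$$\mathcal F(U'(b))=U(b)-bU'(b)+\tfrac12\ln[U''(b)/2\pi]+o(1).$$

Since $U''(a+X(t))/U''(a)\to1$, it follows that $\Delta\mathcal F=-\int_0^tds\,(a+X)\dot f+o(1)$. With $y=x-a-X$, the work becomes

$$W=-\int_0^tds\,\psi\,U''(a+X)\,y+o(1). \tag{C4}$$

Write $U'(x)-f=k(s)y(s)$, where $k>0$ is the secant slope in Eq. (C3), and put $\zeta=z-X$. Equation (C1) turns into

$$y=y_0+\zeta-H*(ky). \tag{C5}$$

***C2. The particle follows the protocol.*** For $\lambda>0$ let $e_\lambda(s)=E_\beta(-\lambda s^\beta)$, where $E_\beta$ is the Mittag-Leffler function. It is positive, decreases from 1 to 0, and is $O(s^{-\beta})$ at infinity [18]. Thus $g_\lambda=-\dot e_\lambda$ is a PDF on $(0,\infty)$, with Laplace transform $\lambda/(s^\beta+\lambda)$. Adding $\lambda H*y$ to both sides of Eq. (C5) and inverting $1+\lambda H*$ gives

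$$y=y_0e_\lambda+\zeta-g_\lambda*\zeta+g_\lambda*[(1-k/\lambda)y]. \tag{C6}$$

First choose, for each path, $\lambda\ge\sup k$. The function $r=y-\zeta$ obeys

$$r=y_0e_\lambda+g_\lambda*[(1-k/\lambda)r-(k/\lambda)\zeta].$$

Let $N=\sup|r|$ and $m=\max(|y_0|,\sup|\zeta|)$. If $N>m$, then

$$|r(s)|\le me_\lambda(s)+N[1-e_\lambda(s)]\le N-(N-m)e_\lambda(t)$$

for all $s\le t$, which contradicts the definition of $N$. So $N\le m$, and $\sup|y|=O_P(1)$.

Consequently $\sup|1-k/\kappa|\le1/2$ with probability tending to one. On this event take $\lambda=\kappa$ in Eq. (C6). Young's inequality gives

$$\|y\|_2\le2\sqrt t\,|y_0|+2\|\zeta-g_\kappa*\zeta\|_2.$$

The function $\zeta$ satisfies Eq. (C2) because $X$ is Lipschitz. Moreover $g_\kappa(\sigma)=\kappa^{1/\beta}g_1(\kappa^{1/\beta}\sigma)$, and $g_1$ has a finite moment of order $h<\beta$. Therefore

$$\|\zeta-g_\kappa*\zeta\|_2\le\int_0^\infty d\sigma\,g_\kappa(\sigma)\,\|\zeta-\zeta(\cdot-\sigma)\|_2=O_P(\kappa^{-h/\beta}),$$

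and so $\|y\|_2=O_P(\kappa^{-h/\beta})$.

***C3. The limiting work.*** By Taylor's theorem, $|ky-U''(a+X)y|\le O_P(a^{n-3})\,y^2$. Its time integral is $O_P(a^{n-3-2h(n-2)/\beta})$, which tends to zero by Eq. (C2). Equation (C4) therefore gives $W=-\int_0^t\psi ky\,ds+o_P(1)$.

Define the bounded function

$$\phi(s)=-\frac d{ds}\int_s^tds'\,K(s'-s)\psi(s'),$$

with $\phi=-\dot\psi$ for $\beta=1$. Since $H*K=1$, we have $\psi(s)=\int_s^tds'\,H(s'-s)\phi(s')$. Using Eq. (C5),

$$\int_0^t\psi ky\,ds=\int_0^t\phi\,[H*(ky)]\,ds=\int_0^t\phi\,(y_0+\zeta-y)\,ds=\int_0^t\phi\zeta\,ds+o_P(1).$$

Hence $W$ converges in law to $M_\psi-\xi[\psi]$, where

$$\xi[\psi]=\int_0^t\phi z\,ds,\qquad M_\psi=\int_0^t\phi X\,ds=\frac12\int_0^t\!\!\int_0^tds\,ds'\,\psi(s)K(|s-s'|)\psi(s'). \tag{C7}$$

Because $z=H*\xi$, the variable $\xi[\psi]$ is the noise integrated against $\psi$. For $\beta=1$ we read $K(|s|)$ as $2\delta(s)$.

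The reversed protocol has the same form, with $a$ replaced by $a+X(t)$ and $\psi(s)$ by $-\psi(t-s)$. Its work $W^R$ thus also converges in law. The Crooks relation gives

$$\langle e^{-W}\rangle=1,\qquad\langle e^{-W}\mathbf 1_{W<-L}\rangle=P(W^R>L).$$

The last probability is small for large $L$, uniformly for large $a$. So $e^{-W}$ is uniformly integrable, and in the limit $\langle e^{\xi[\psi]}\rangle=e^{M_\psi}$. Replacing $\psi$ by $\lambda\psi$ for all real $\lambda$ shows that $\xi[\psi]\sim\mathcal N(0,2M_\psi)$ for every test function $\psi$.

We conclude that *if the system (C1), (C2) obeys the Crooks relation for all smooth force protocols on $[0,t]$, then the noise on $(0,t)$ is a centred Gaussian process with covariance $K(|s-s'|)$.* Gaussianity, stationarity and FDR II are all consequences. In particular, no such potential can restore the relation for Lévy noise, shot noise or Gaussian noise that violates FDR II.

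### Conclusions

For linear anomalous dynamics, the connection between FRs and FDRs suggested in [2] becomes an equivalence once the FDR is stated conditionally. The transient FR holds for all weak drives exactly when the noise term is Gaussian with the Einstein variance at each value of the mobility. The averaged FDR is not enough, as the comoving time-fractional model of [2] shows. In anharmonic polynomial potentials, the Crooks relation leaves only one possible law for additive noise.

Three limitations remain. The criterion (A6) concerns the exact FR at a finite time and does not classify relations that hold only asymptotically. The result for Class C uses strong forces and overdamped motion. We have not treated an anharmonic potential combined with a random clock.

For experiments, the criterion restricts the interpretation of non-Gaussian displacements. If a tracer is described by Eq. (2) and obeys the FR at weak forces, its non-Gaussianity must come entirely from fluctuations of its mobility. Where the FR fails, the sum rule (A7) extracts the deviations from work histograms alone, without observing the mobility.
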